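# Strategyproof and Proportional Committees on a Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approval-based committee elections in which the candidates lie on a known axis and every voter approves an interval of it. On unrestricted ballots, no rule is proportional, strategyproof, and weakly efficient (Peters, 2018). Peters asked whether interval ballots escape this impossibility. We show that they do, for all numbers of voters, candidates, and seats. Our *sweep rule* is deterministic, anonymous, weakly efficient, and computable in polynomial time. It is group strategyproof, and it always elects a committee that lies in the core and satisfies EJR+, even under the Droop quota. We then show that the impossibility returns if the axis is not known in advance, or if the interval structure is imposed on voters rather than candidates. Finally, Pareto optimality cannot be added to strategyproofness and proportionality when electing candidates, although it can when seats are given to parties.

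## 1 Introduction

In an approval-based committee election, voters mark the candidates they find acceptable, and a rule selects $k$ of them. The candidates often come with a natural order. A town may choose $k$ stops along a bus route, a conference may choose $k$ time slots for online sessions, and a council may be elected from a left–right spectrum. In such cases a voter typically approves a contiguous range of candidates.

The obvious rule elects the $k$ candidates with the most approvals. No voter can manipulate it, but a bare majority can take every seat. Proportional rules protect minorities, and in doing so they invite free riding. Consider the following example of Peters (2018). There are three seats, three voters approve $\{1,2,3\}$, and two voters approve $\{2,3,4\}$. Proportional Approval Voting elects $\{1,2,3\}$. If one of the two minority voters claims to approve only candidate 4, it elects $\{2,3,4\}$, her ideal committee.

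Peters proved that this problem is unavoidable on unrestricted ballots. With $k\ge3$ seats, more than $k$ candidates, and a number of voters divisible by $k$, no rule satisfies even weak forms of proportionality, strategyproofness, and efficiency. Since single-peakedness is the classical escape from the Gibbard–Satterthwaite theorem, he closed by asking about its analogue for approval ballots, the *candidate interval* domain. The example above already lies in this domain, so the restriction alone does not rescue familiar rules. Is there any proportional rule that cannot be manipulated with interval ballots?

We answer this question affirmatively, with much stronger axioms than those in the impossibility. Our rule has two steps.

1. **Sweep.** Every voter receives a budget $t$. In order of their right endpoints, voters spend their budgets on their intervals from left to right, funding each candidate up to level 1. We raise $t$ until the total funding is enough to fill the committee.
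2. **Round.** We walk along the axis and elect a candidate whenever the accumulated funding reaches another integer.

No coalition can misreport so that all its members gain (Theorem 4.7). The outcome is in the core and satisfies EJR+ (Theorem 5.1). To our knowledge, no strategyproof rule was previously known to satisfy even justified representation on this domain for general $k$.

Both theorems rest on one property of the sweep: a group's money affects only the initial parts of its members' intervals. A misreport can move money out of these parts, but cannot draw money away from the rest of the axis. Because rounding is monotone in the prefix sums, it creates no new opportunities to manipulate.

We also determine the limits of this result. Strategyproofness and justified representation are incompatible if the axis may vary with the profile (Theorem 6.2). They are incompatible on the other standard one-dimensional domain, *voter interval*, even when the order of the voters is fixed and known (Theorem 6.3). On a known axis, they cannot be combined with Pareto optimality (Theorem 7.1). In contrast, all three properties are compatible when the alternatives are parties that can hold many seats (Theorem 3.1).

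*Related Work.* Kluiving et al. (2020) prove a version of Peters' theorem for rules that allow ties. Delemazure et al. (2023) prove one for anonymous rules in the party-approval model of Brill et al. (2020). The two interval domains are due to Elkind and Lackner (2015). Aziz et al. (2017) introduced justified representation and the core, and Brill and Peters (2023) introduced EJR+.

The closest rule to ours is that of Pierczyński and Skowron (2022), who find core committees on a domain containing both interval domains. They let voters spend equal budgets one after another and then round by quantiles, and we follow this design. The rounding is the systematic sampling of Madow (1949). Avramidis, de Berg, and Schmidt-Kraepelin (2026) show that on interval profiles it turns any fractional core outcome into a core committee, and we reuse their short argument. They also obtain lotteries that are in the core both ex ante and ex post. Becker, Greger, and Peters (2026) recently proved that the core is nonempty on all profiles. These results concern proportionality alone. Our contribution is to combine it with strategyproofness.

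The incentive properties of quantiles go back to Moulin (1980), and Sui, Boutilier, and Sandholm (2013) use them to locate several facilities. Facilities may coincide, whereas a candidate can be elected only once, and this is the main difficulty here. Giving priority to the earliest right endpoint is Glover's (1967) rule for matching in convex bipartite graphs. From Freeman et al. (2021) we take the device of raising a common parameter until the output is normalized. We also follow them in analyzing a misreport first at a fixed parameter and then after renormalization.

## 2 Preliminaries

Let $N=\{1,\dots,n\}$ be the voters, $C=\{1,\dots,m\}$ the candidates, and $k\le m$ the number of seats. We write $[a,b]=\{a,\dots,b\}$, which is empty if $b<a$. For $x\in\mathbb R^m$ and $Y\subseteq C$, let $x(Y)=\sum_{c\in Y}x_c$. We identify sets with their indicator vectors and compare vectors coordinatewise.

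A *profile* $\mathbf A=(A_1,\dots,A_n)$ lists a ballot $A_i\subseteq C$ for each voter. A *committee* is a set $W$ of $k$ candidates, and voter $i$'s utility for it is $W(A_i)=|W\cap A_i|$. A *rule* $f$ assigns one committee to each profile in its domain. Except in Section 6, the domain consists of the *interval profiles*, in which every ballot is an interval $A_i=[a_i,b_i]$ or is empty. An empty ballot is an abstention.

**Definition 2.1.** A rule $f$ is *group strategyproof* if, whenever two profiles $\mathbf A,\mathbf A'$ in its domain agree outside a nonempty set $S\subseteq N$, some $i\in S$ has $|f(\mathbf A')\cap A_i|\le|f(\mathbf A)\cap A_i|$. It is *strategyproof* if this holds whenever $|S|=1$.

A nonempty group $S$ *deserves* $\ell$ seats if $\ell\le k|S|/n$.

**Definition 2.2.** A committee $W$ is in the *core* if there are no $S\subseteq N$ and $T\subseteq C$ such that $S$ deserves $|T|$ seats and $T(A_i)>W(A_i)$ for all $i\in S$. It satisfies *EJR+* if, for every integer $\ell\ge1$, every group that deserves $\ell$ seats and unanimously approves some $c\notin W$ has a member with utility at least $\ell$. The case $\ell=1$ is *justified representation* (JR).

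The stronger *Droop* versions of these axioms say that $S$ deserves $\ell$ seats whenever $\ell<(k+1)|S|/n$.

A rule is *anonymous* if it is invariant under renaming voters. It is *weakly efficient* if it elects only approved candidates whenever at least $k$ candidates are approved by someone. It is *Pareto optimal* if no committee is ever weakly better than its outcome for all voters and strictly better for one.

We use two simple tools. For $\theta\in[0,1)$ and $x\in\mathbb R^m_{\ge0}$, the *rounding* $R_\theta(x)$ is the integer vector $W$ defined by
$$W([1,p])=\lfloor\theta+x([1,p])\rfloor\qquad\text{for }p=0,\dots,m.$$
Taking differences gives
$$\lfloor x(I)\rfloor\le W(I)\le\lceil x(I)\rceil\qquad\text{for every interval }I.\tag{1}$$
The second tool is a discrete form of Riesz's rising sun lemma.

**Lemma 2.3.** *Let $x,y\in\mathbb R^m$ and $\emptyset\ne U\subseteq C$. Suppose that for each $u\in U$ there is $b\ge u$ with $y([u,b])>x([u,b])$. Then $y(J)>x(J)$ for some set $J\supseteq U$.*

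*Proof.* Repeatedly take the smallest element $u\in U$ that is not yet covered, and cover it with its interval $[u,b]$. The chosen intervals are disjoint. Let $J$ be their union. ∎

## 3 Parties on a Line

We first treat the simpler *party-approval* model, in which the elements of $C$ are parties and may receive several seats each. An outcome is a vector $W\in\mathbb Z_{\ge0}^m$ with $W(C)=k$. The deviations $T$ in the definition of the core are likewise nonnegative integer vectors, of size $T(C)$. In this section ballots are nonempty, and $k$ may exceed $m$.

Each voter starts at her left endpoint and walks right until she meets the right endpoint of some ballot. That is, she stops at
$$\sigma(i)=\min\{b_j: j\in N,\ b_j\ge a_i\}\in A_i .$$
Let $x_c=\frac kn\,|\{i:\sigma(i)=c\}|$, and return $W=R_0(x)$.

**Theorem 3.1.** *This party-approval rule is anonymous, strategyproof, and Pareto optimal, and its outcome is in the core.*

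*Proof.* Anonymity is clear. Voter $i$'s utility is $\lfloor x([1,b_i])\rfloor-\lfloor x([1,a_i-1])\rfloor$. If she is truthful, every voter $j$ with $a_j\le b_i$ stops in $[1,b_i]$. The remaining voters stop to the right of $b_i$ whatever she reports. So truthfulness maximizes the first term. If $\sigma(j)<a_i$ under her truthful report, then $j\ne i$ and $\sigma(j)$ is the right endpoint of a voter other than $i$. Hence $j$ stops to the left of $a_i$ whatever $i$ reports, and truthfulness minimizes the second term. This proves strategyproofness.

Let $Q=\sigma(N)=\{q_1<\dots<q_r\}$. Both $x$ and $W$ are supported on $Q$. All elements of $Q$ are right endpoints, so $\sigma(i)=\min(A_i\cap Q)$.

Any seat can be moved into $Q$ without hurting anyone. This is clear for a party with no supporters. Otherwise, let $i$ be a supporter of the party with the largest left endpoint. Every supporter $j$ has $a_j\le a_i\le b_j$, and therefore approves $\sigma(i)$. It thus suffices to consider alternatives $T$ supported on $Q$.

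For Pareto optimality, suppose $T(C)=k$ and $T(A_i)\ge W(A_i)$ for all $i$. Put $D(s)=(T-W)(\{q_1,\dots,q_s\})$, so that $D(0)=D(r)=0$. A ballot meeting $Q$ in $\{q_g,\dots,q_h\}$ gives $D(h)\ge D(g-1)$. Every index in $[1,r]$ occurs as $h$ for some ballot, so induction from the left gives $D\ge0$. Every index also occurs as $g$, so induction from the right gives $D\le0$. Hence $T=W$.

For the core, suppose all members of $S$ strictly prefer $T$ to $W$. By (1), $T(A_i)\ge W(A_i)+1>x(A_i)$ for $i\in S$. Both $T$ and $x$ vanish on $[a_i,\sigma(i)-1]$, so Lemma 2.3 applies with $U=\sigma(S)$. It gives $T(C)>x(U)\ge k|S|/n$, so $S$ does not deserve $T(C)$ seats. ∎

## 4 A Group Strategyproof Rule for Committees

We now return to committees. No candidate may receive more than one unit of funding, so one voter's payment can displace another's, and some voters cannot spend their share at all. We control displacement through the order in which voters act, and we compensate for unspent money by raising all budgets together.

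**Definition 4.1.** Given an interval profile $\mathbf A$ and budgets $w\in\mathbb R_{\ge0}^n$, the *sweep* starts with every candidate at level 0. Voters with nonempty ballots act in increasing order of $b_i$, with ties broken by $a_i$ and then by index. Voter $i$ visits $a_i,\dots,b_i$ in this order, and pays each candidate as much as she can without raising its level above 1. Unspent money is discarded. The final levels are denoted $x(\mathbf A,w)$. A candidate at level 1 is *full*.

If the levels before $i$'s turn are $v$, then after her turn the level of $c\in A_i$ is
$$\min\Big\{1,\ v_c+\max\Big\{0,\ w_i-\sum_{d=a_i}^{c-1}(1-v_d)\Big\}\Big\}.\tag{2}$$

**Lemma 4.2.** *The vector $x(\mathbf A,w)$ is continuous in $w$. If $w\le w'$, then $x(\mathbf A,w)\le x(\mathbf A,w')$ and*
$$x(\mathbf A,w')(C)-x(\mathbf A,w)(C)\le\sum_{i\in N}(w_i'-w_i).$$

*Proof.* Expression (2) is continuous and nondecreasing in $v$ and $w_i$. By induction, the levels after each turn are continuous and nondecreasing in $w$. Voter $i$ spends $\min\{w_i,\sum_{c\in A_i}(1-v_c)\}$. She faces weakly higher levels under $w'$, so her spending grows by at most $w_i'-w_i$. ∎

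Our rule has two parameters, $K\ge k$ and $\theta\ge0$, with $K+\theta<k+1$. The basic choice is $K=k$ and $\theta=0$. Other choices are used in Section 5.

**Definition 4.3.** The *sweep rule* returns $R_\theta(x)$, where the *funding vector* $x$ is defined as follows.

- If at most $k$ candidates are approved, $x$ is the committee consisting of all of them together with the leftmost unapproved candidates.
- Otherwise, $x=x(\mathbf A,t^*\mathbf 1)$, where $t^*$ is the least $t$ with $x(\mathbf A,t\mathbf 1)(C)=K$.

**Proposition 4.4.** *The sweep rule is well defined, anonymous, and weakly efficient, and it elects every full candidate. In the second case of Definition 4.3, $K/n\le t^*\le m$.*

*Proof.* In the second case, total funding is continuous in $t$ and is at most $nt$. At $t=m$ all approved candidates are full, so the total is at least $k+1>K$. Thus $t^*$ exists and satisfies the stated bounds. In both cases, (1) shows that $R_\theta(x)$ is a 0/1 vector that agrees with $x$ wherever $x_c\in\{0,1\}$. Its size is $\lfloor\theta+x(C)\rfloor=k$. Weak efficiency follows because voters pay only for approved candidates. Anonymity holds because indices only break ties between identical ballots. ∎

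**Example 4.5.** Let $k=K=4$, $\theta=0$, and $m=7$, with ballots $[1,1]$, $[1,1]$, $[1,3]$, $[3,5]$, $[4,6]$, $[6,7]$. For $\frac12\le t\le1$ the levels are $(1,t,t,t,0,t,0)$, so $t^*=\frac34$. The prefix sums are $1,\frac74,\frac52,\frac{13}4,\frac{13}4,4,4$, and the committee is $\{1,3,4,6\}$.

The order of the voters matters. Suppose instead that the ballots are $[1,1]$, $[1,3]$, $[2,2]$, $[4,6]$, and that we process them as listed, by left endpoint. The funding would be $(1,1,\frac12,1,\frac12,0,0)$ and the committee $\{1,2,4,5\}$. The second voter could then obtain $\{1,2,3,4\}$ by reporting $[3,3]$. The sweep rule makes the third voter pay first, and elects $\{1,2,3,4\}$ on the truthful profile.

The next lemma locates the effect of a group's money. We write $\mathbf 1_{N\setminus S}$ for the vector that is 0 on $S$ and 1 elsewhere.

**Lemma 4.6.** *Let $x=x(\mathbf A,t\mathbf 1)$, and let $S$ be a set of voters each of whom approves a candidate that is not full in $x$. For $i\in S$, let $c_i$ be the leftmost such candidate. Put*
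$$U=\bigcup_{i\in S}[a_i,c_i]\qquad\text{and}\qquad z=x(\mathbf A,t\mathbf 1_{N\setminus S}).$$
*Then (a) $z_c=x_c$ for all $c\notin U$, and (b) $x(U)-z(U)=t|S|$.*

*Proof.* Cut the axis immediately after every candidate that is not full in $x$, and call the pieces *segments*. Assign each non-abstaining voter to the segment containing her left endpoint. If $i\in S$ is assigned to $[g,h]$, then $c_i=h$.

We compare the sweeps producing $x$ and $z$. By Lemma 4.2, $z\le x$. A candidate that is not full in $x$ therefore stays below level 1 throughout both sweeps, and any voter who visits it leaves with no money. So in both sweeps, every voter pays only within her own segment.

(a) Let $c\notin U$ lie in the segment $[g,h]$. No member of $S$ has her left endpoint in $[g,c]$, since otherwise $c\in[a_i,h]\subseteq U$. The levels on $[g,c]$ are changed only by voters with left endpoints in $[g,c]$. By (2), their payments there depend only on their budgets and on the current levels on $[g,c]$. These levels thus evolve identically in the two sweeps.

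(b) Let $B=[g,h]$ be a segment, and let $S_B$ be the members of $S$ assigned to it. We claim that $x(B)-z(B)=t|S_B|$. If $S_B$ is empty, then $B$ is disjoint from $U$ and (a) applies. Otherwise, let $i$ be the first member of $S_B$ to act. The voters of $B$ who act before $i$ make the same payments in both sweeps. Every other voter $j$ of $B$ satisfies
$$a_j\le h=c_i\le b_i\le b_j .$$
She therefore visits $h$, which is not full, and spends her whole budget in both sweeps. Her two budgets differ by $t$ if $j\in S_B$ and are equal otherwise. This proves the claim. Summing over segments and using (a) gives (b). ∎

We can now prove our main result. The first step shows that a misreporting coalition cannot lower any level outside $U$. The second step follows the change in the prefix sums from left to right. Whenever we reach an element of $U$, the gain of a coalition member forces a surplus further to the right. In the end this surplus has nowhere to come from.

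**Theorem 4.7.** *The sweep rule is group strategyproof.*

*Proof.* Let $\mathbf A$ and $\mathbf A'$ agree outside $S\ne\emptyset$. Let $x,x'$ be their funding vectors and $W,W'$ their committees. Suppose for a contradiction that $W'(A_i)>W(A_i)$ for all $i\in S$.

Each member of $S$ then approves an unelected candidate, which is not full in $x$. In particular, more than $k$ candidates are approved in $\mathbf A$, so $x=x(\mathbf A,t^*\mathbf 1)$. Take $c_i$, $U$, and $z$ from Lemma 4.6 with $t=t^*$. Then $z(C)=K-t^*|S|$.

*Step 1: the funding.* We show that $x'\ge z$. Voters with no budget do nothing, and the other voters act in the same relative order in both profiles. Hence $z=x(\mathbf A',t^*\mathbf 1_{N\setminus S})$. If at most $k$ candidates are approved in $\mathbf A'$, then $x'_c=1$ wherever $z_c>0$, and we are done.

Otherwise $x'=x(\mathbf A',t'\mathbf 1)$ for some $t'$. First hold the budget at $t^*$, and let $y=x(\mathbf A',t^*\mathbf 1)$. Lemma 4.2 gives $y\ge z$ and $y(C)\le z(C)+t^*|S|=K$. If $t'\ge t^*$, then $x'\ge y$. If $t'<t^*$, then $x'\le y$ and $x'(C)=K\ge y(C)$, so $x'=y$. Either way, $x'\ge z$.

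By Lemma 4.6(a) and Definition 4.3, we conclude that
$$x'_c\ge x_c\ \text{ for all }c\notin U,\qquad\text{and}\qquad x'(C)\le x(C).\tag{3}$$

*Step 2: the rounding.* For $p=0,\dots,m$, let
$$\varphi(p)=x'([1,p])-x([1,p]),\qquad D(p)=W'([1,p])-W([1,p]).$$
By the definition of $R_\theta$, if $\varphi(p)\ge0$ then $D(p)\ge0$, and if $D(p)>0$ then $\varphi(p)>0$.

We claim that if $\varphi(p)\ge0$ and $U$ has an element greater than $p$, then $\varphi(p')>0$ for some $p'>p$. Let $u$ be the least such element. By (3), $\varphi(u-1)\ge\varphi(p)\ge0$, so $D(u-1)\ge0$. Choose $i\in S$ with $u\in[a_i,c_i]$. All candidates in $[a_i,u-1]$ are full in $x$ and hence belong to $W$. Voter $i$'s gain must therefore come from the rest of her interval, so $W'([u,b_i])>W([u,b_i])$. This says that $D(b_i)>D(u-1)\ge0$. Thus $\varphi(b_i)>0$, and $p'=b_i$ proves the claim.

Since $\varphi(0)=0$ and $U\ne\emptyset$, the claim shows that $\varphi$ is positive somewhere. Let $p$ be the last position where it is positive. By the claim again, $U$ has no element greater than $p$. The first part of (3) now gives $\varphi(m)\ge\varphi(p)>0$, contradicting the second part. ∎

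Empty ballots are allowed, so no group can benefit all its members by abstaining. If non-interval ballots are counted as abstentions, voters with interval preferences cannot profit from submitting those either.

**Proposition 4.8.** *For rational $K$ and $\theta$, the sweep rule can be computed in polynomial time.*

*Proof.* It suffices to find $t^*$. By (2), the function $t\mapsto x(\mathbf A,t\mathbf 1)(C)$ is built from $t$ and integers by addition, subtraction, minima, and maxima. It is therefore piecewise linear with integer slopes and intercepts. Say it equals $\alpha+\beta t$ just to the left of $t^*$. Minimality of $t^*$ and Lemma 4.2 give $1\le\beta\le n$. Since $0<t^*\le m$, we have $-nm\le\alpha\le k$. So $t^*=(K-\alpha)/\beta$ is one of $O(n^2m)$ explicit numbers, each of which can be tested with one sweep. ∎

## 5 Proportionality of the Sweep Rule

Lemma 4.6 also shows that the set $U$ holds at least the combined budget of $S$. This yields our representation guarantees.

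**Theorem 5.1.** *The outcome of the sweep rule is in the core and satisfies EJR+. With $K=k+1-\frac1n$ and $\theta=0$, it satisfies the Droop versions of both axioms.*

*Proof.* If $S$ deserves an integer number $\ell$ of seats, then $\ell\le K|S|/n$. For the standard axioms this follows from $K\ge k$. For the Droop versions, integrality gives $n\ell\le(k+1)|S|-1\le K|S|$.

If at most $k$ candidates are approved, all of them are elected and there is nothing to prove. So let $x=x(\mathbf A,t^*\mathbf 1)$ and $W=R_\theta(x)$. For any $S$ and $U$ as in Lemma 4.6,
$$x(U)\ge t^*|S|\ge K|S|/n.\tag{4}$$

For the core, suppose that $S\neq\emptyset$ and $y\in[0,1]^m$ satisfy $y(A_i)>x(A_i)$ for all $i\in S$. Each member of $S$ then approves a candidate that is not full, so Lemma 4.6 applies. If $u\in[a_i,c_i]$, then $x$ equals 1 on $[a_i,u-1]$, and so $y([u,b_i])>x([u,b_i])$. Lemma 2.3 gives
$$y(J)>x(J)\qquad\text{for some }J\supseteq U.\tag{5}$$
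Together with (4), this implies $y(C)>K|S|/n$.

Now suppose that all members of $S$ strictly prefer a set $T$ to $W$. By (1), $T(A_i)\ge W(A_i)+1>x(A_i)$ for all $i\in S$. Taking $y=T$ shows that $S$ does not deserve $|T|$ seats.

For EJR+, suppose that $S$ deserves $\ell$ seats and unanimously approves $c\notin W$. Then $c$ is not full, so Lemma 4.6 applies and $c_j\le c$ for all $j\in S$. Let $i\in S$ have the smallest left endpoint. Then $U\subseteq[a_i,c]\subseteq A_i$. By (4) we have $x(A_i)\ge\ell$, and by (1) we have $W(A_i)\ge\ell$. ∎

The parameter $\theta$ lets us randomize without losing any of these properties.

**Corollary 5.2.** *Let $K=k$ and draw $\theta$ uniformly from $[0,1)$. Each realization is a group strategyproof rule satisfying the core and EJR+. Moreover, no nonempty group $S$ can strictly raise the expected utility of all its members, either by misreporting or by proposing a vector $y\in[0,1]^m$ with $y(C)\le k|S|/n$.*

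*Proof.* The first statement repeats Theorems 4.7 and 5.1. Since $\mathbb E\lfloor\theta+s\rfloor=s$, voter $i$'s expected utility is $x(A_i)$. The claim about proposals was therefore shown in the proof of Theorem 5.1. Suppose that a misreport yields $x'$ with $x'(A_i)>x(A_i)$ for all $i\in S$. Each member then approves a candidate that is not full, which is all that was needed to derive (3). Applying (5) with $y=x'$, and the first part of (3) outside $J$, gives $x'(C)>x(C)$. This contradicts the second part of (3). ∎

## 6 Other Interval Domains

The sweep rule relies on a known order of the candidates. We now show that two natural substitutes for this assumption do not suffice.

- The *unknown axis domain* contains every profile whose ballots are intervals in some order of the candidates.
- The *voter interval domain* contains every profile in which the supporters of each candidate are consecutive in the fixed order $1,\dots,n$.

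In each case, strategyproofness is required only between two profiles of the domain. We assume neither anonymity nor any form of efficiency.

Let $k\ge3$ divide $n$, and split the voters into $k$ consecutive *blocs* of size $n/k$. Each of the blocs $4,\dots,k$ always approves a single candidate of its own, which JR forces into the committee. Three seats remain for the other $m-k+3$ candidates, which we call *free*. We write $(X_1,X_2,X_3)$ for the profile in which the first three blocs approve the sets $X_1,X_2,X_3$ of free candidates. If these sets are nonempty and disjoint, JR forces exactly one winner from each, and we say that each bloc *gets* its winner.

Call two of the first three blocs *neighbors* if they alone can share a candidate. In the unknown axis domain, any two are neighbors. In the voter interval domain, the neighbors are blocs 1 and 2, and blocs 2 and 3.

Suppose that $f$ is strategyproof and satisfies JR on one of the two domains. The next lemma is a version of the free-riding step in the proof of Peters (2018).

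**Lemma 6.1.** *Let $v_1,v_2,v_3,e$ be distinct free candidates, and let $\{i,j,l\}=\{1,2,3\}$, where $i$ and $j$ are neighbors. Let $X$ be a set of free candidates containing $v_i$ and $e$, but not $v_j$ or $v_l$. Start from $(\{v_1\},\{v_2\},\{v_3\})$. If bloc $i$ gets $e$ when it alone switches to $X$, then bloc $j$ does not get $e$ when it alone switches to $\{v_j,e\}$.*

*Proof.* Let $\mathbf B$ be the profile in which both blocs switch. It lies in the domain. Either bloc can return from $\mathbf B$ to its singleton ballot, one voter at a time, without leaving the domain. For an unknown axis, this holds because a singleton is an interval in every order. For voter intervals, let the voters farthest from the other bloc return first. Applying strategyproofness at each step shows that returning cannot increase the bloc's utility, measured by its ballot in $\mathbf B$.

Suppose the lemma fails. If bloc $j$ returns, the free winners are $e,v_j,v_l$, which gives it utility 2. So $e$ and $v_j$ belong to $f(\mathbf B)$, and $v_l$ does too by JR. Thus bloc $i$ has utility 1 at $\mathbf B$. If bloc $i$ returns, the free winners are $v_i,e,v_l$, which gives it utility 2. This is a contradiction. ∎

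For each quadruple of distinct free candidates, define $\chi_i(v_1,v_2,v_3,e)=1$ if bloc $i$ gets $e$ when it alone switches to $\{v_i,e\}$, and $\chi_i(v_1,v_2,v_3,e)=-1$ otherwise. Exchanging $v_i$ and $e$ describes the same profile, and so negates $\chi_i$. Hence each $\chi_i$ sums to zero over all quadruples. For neighbors $i$ and $j$, Lemma 6.1 gives $\chi_i+\chi_j\le0$ everywhere. Since this function also sums to zero,
$$\chi_j=-\chi_i\qquad\text{whenever $i$ and $j$ are neighbors.}\tag{6}$$

The first consequence is essentially Peters' argument, carried out within the unknown axis domain.

**Theorem 6.2.** *If $k\ge3$ divides $n$ and $m\ge k+1$, no rule on the unknown axis domain is strategyproof and satisfies JR.*

*Proof.* There are at least four free candidates, and (6) gives $\chi_1=-\chi_2=\chi_3=-\chi_1$. ∎

For voter intervals, the equations (6) are consistent. The contradiction needs a fifth free candidate and a parity argument.

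**Theorem 6.3.** *If $k\ge3$ divides $n$ and $m\ge k+2$, no rule on the voter interval domain is strategyproof and satisfies JR.*

*Proof.* By (6), we may put $\chi=\chi_1=-\chi_2=\chi_3$. This function changes sign when its fourth argument is exchanged with any other. These three transpositions generate all permutations of four positions, so $\chi$ is alternating.

Fix five free candidates and a reference order on them. For each of them, $d$, define
$$\varepsilon(d)=\chi(p_1,p_2,p_3,p_4)\cdot\operatorname{sgn}(p_1,p_2,p_3,p_4,d),$$
where $p_1,\dots,p_4$ are the other four and $\operatorname{sgn}$ is the sign of the permutation. Since $\chi$ is alternating, the order of $p_1,\dots,p_4$ does not matter.

Some three of the five candidates have the same value of $\varepsilon$. Call this set $X$, and call the other two candidates $v_2$ and $v_3$. Let $e$ be the candidate that bloc 1 gets in $(X,\{v_2\},\{v_3\})$, and write $X=\{e,d,d'\}$. Apply Lemma 6.1 with $i=1$ and $j=2$, once with $v_1=d$ and once with $v_1=d'$. In both cases $\chi_2=-1$, so $\chi(d,v_2,v_3,e)=\chi(d',v_2,v_3,e)=1$. Therefore
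$$\varepsilon(d')=\operatorname{sgn}(d,v_2,v_3,e,d')=-\operatorname{sgn}(d',v_2,v_3,e,d)=-\varepsilon(d),$$
contradicting the choice of $X$. ∎

## 7 Pareto Optimality

We return to a known axis. Since the outcome of the sweep rule is in the core, no committee is strictly better for every voter. The rule is not Pareto optimal, however. With $k=K=2$ and ballots $[1,4]$ and $[3,4]$, it elects $\{1,3\}$, which is dominated by $\{3,4\}$. In contrast to the party model of Theorem 3.1, some loss of efficiency is unavoidable.

**Theorem 7.1.** *If $k\ge3$ divides $n$ and $m\ge k+1$, no rule on interval profiles is strategyproof and Pareto optimal and satisfies JR.*

*Proof.* Form blocs as in Section 6, where blocs $4,\dots,k$ approve candidates $5,\dots,k+1$ respectively. Consider $\mathbf B=([1,3],[2,3],[2,4])$.

Suppose bloc 1 reports $\{1\}$ instead. Then JR elects candidate 1. Candidates 2 and 3 are approved by blocs 2 and 3, while every other remaining free candidate is approved by bloc 3 alone or by nobody. Pareto optimality therefore gives the last two seats to 2 and 3. Applying strategyproofness to the members of bloc 1 one at a time, we find that $f(\mathbf B)\supseteq\{1,2,3\}$.

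Symmetrically, letting bloc 3 report $\{4\}$ shows that $f(\mathbf B)\supseteq\{2,3,4\}$. But only three seats are available for free candidates. ∎

## 8 Conclusion

We have shown that interval ballots on a known axis remove the conflict between proportionality and strategyproofness in committee elections. A single rule satisfies group strategyproofness, the Droop core, and EJR+. The two standard interval domains, which behave alike in many algorithmic questions, differ here: ordering the candidates permits such a rule, and ordering the voters does not.

Several questions remain. The sweep rule favors the left end of each ballot, and it would be useful to know how much welfare a strategyproof and proportional rule can guarantee. Our impossibility theorems, like that of Peters, assume that $k$ divides $n$. Finally, our rounding argument uses the two ends of the axis. We do not know whether a deterministic rule with the same guarantees exists when ballots are arcs of a circle.
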